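\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\hc}{\mathrm{H.c.}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\title{A short proof of the second order energy expansion for Bose gases with three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Brooks' theorem that the ground state energy of $N$ bosons with three-body interactions in the Gross-Pitaevskii regime has a subleading term proportional to $\sqrt N$. The upper and the lower bound come from one sum-of-squares identity, whose coefficients are read off from the scattering solutions in free space. The argument needs no smoothness of the potential and reduces the remainder from $O(N^{1/4})$ to $O(1)$. It also shows that the expected number of particles outside the condensate stays bounded.
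\end{abstract}

\section{Introduction}
This paper concerns the ground state energy $E_N$ of $N$ bosons on the torus $\Lambda:=\R^3/\mathbb Z^3$ that repel each other in groups of three. The Hamiltonian on $L^2_{\mathrm{sym}}(\Lambda^N)$ is
\begin{align*}
H_N:=-\sum_{i=1}^N\Delta_{x_i}+\sum_{i<j<k}V_N(x_i,x_j,x_k),\qquad V_N(x,y,z):=NV\big(\sqrt N(x-y),\sqrt N(x-z)\big).
\end{align*}
Here $V:\R^6\to[0,\infty)$ is bounded, measurable and compactly supported, and $V_{123}:=V(x_1-x_2,x_1-x_3)$ is symmetric in $x_1,x_2,x_3$. In this scaling, the Gross-Pitaevskii regime, the energy per particle is comparable to the gap of the Laplacian. Nam, Ricaud and Triay determined the leading order of $E_N$ and proved Bose-Einstein condensation \cite{NRT1,NRT3}. They conjectured in \cite{NRT3} that the next term is of order $\sqrt N$. Brooks \cite{B} proved this for smooth $V$, with a remainder $O(N^{1/4})$, and showed that the ground state has $O(\sqrt N)$ excited particles. To our knowledge his is the only proof so far. We give a shorter one.

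For three-body interactions in the thermodynamic limit we refer to \cite{NRT2,V,JV}, and for the dynamics to \cite{TV}. For two-body interactions in the Gross-Pitaevskii regime, the subleading term of the energy is of order one \cite{BBCS} and the number of excited particles is bounded \cite{BBCS0}.

To state the result we need the zero energy scattering problems of three and four particles. We identify a translation-invariant function of $s$ points in $\R^3$ with a function of $y=(x_1-x_2,\dots,x_1-x_s)\in\R^D$, where $D:=3(s-1)$, and $\int$ refers to these relative coordinates. We write $\Delta:=\sum_i\Delta_{x_i}$ and $|\nabla u|^2:=\sum_i|\nabla_{x_i}u|^2$. The scattering energy, called $b_{\mathcal M}(V)$ in \cite{NRT1,B}, is
\begin{align}
\label{Eq:b}
b:=\inf_{\varphi\in\dot H^1(\R^6)}\int\big(|\nabla\varphi|^2+V|1-\varphi|^2\big).
\end{align}
Let $\omega$ be the minimizer and $f:=1-\omega$. With $S,T$ running over the three-element subsets of $\{1,2,3,4\}$, we set
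\begin{align*}
\Veff(x)&:=\int_{\R^3}(Vf)(x,y)\,\dd y, & \Omega&:=\omega_{124}+\omega_{134}+\omega_{234},\\
\mathbb V&:=\sum_TV_T, & F&:=\sum_{T}\sum_{S\neq T}V_T\,\omega_S .
\end{align*}
The coefficient of $\sqrt N$ is made up of the three constants
\begin{align}
\nonumber
\gamma(V)&:=\frac16\int V_{123}\,\Omega^2=\int_{\R^9}V(x,y)\Big(\omega(x,z)\omega(y,z)+\frac12\omega(y,z)^2\Big)\dd x\,\dd y\,\dd z,\\
\label{Eq:mu}
\mu(V)&:=\int_{\R^6}\frac{\Veff(x)\Veff(y)}{16\pi|x-y|}\,\dd x\,\dd y,\\
\label{Eq:sigma}
\sigma(V)&:=\frac1{24}\sup_{\varphi\in\dot H^1(\R^9)}\int\big(2F\varphi-|\nabla\varphi|^2-\mathbb V\varphi^2\big).
\end{align}

\begin{thm}
\label{Th:Main}
As $N\to\infty$,
\begin{align*}
E_N=E_N^{(2)}+O(1),\qquad E_N^{(2)}:=\frac b6N+\big(\gamma(V)-\mu(V)-\sigma(V)\big)\sqrt N .
\end{align*}
If $\int V>0$, then $\gamma(\lambda V)-\mu(\lambda V)-\sigma(\lambda V)<0$ for all sufficiently small $\lambda>0$.
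\end{thm}

\begin{rem}
\normalfont
Two constants are printed differently in the July 2024 version of \cite{B}, to which we refer throughout. The closed formula for $\mu$ has $8\pi$ there instead of $16\pi$, although the variational expression next to it equals minus the value in \Eq{Eq:mu}. The functional defining $\sigma$ contains one of the twelve summands of $F$ instead of $F/\sqrt{24}$. The $N$-dependent coefficients $\mu_N$ and $\sigma_N$ produced by the proof in \cite{B} carry the normalization used here.

The correction is necessary. For the potential $\lambda V$, both versions of $\sigma$ are $O(\lambda^4)$, while $\mu$ is of order $\lambda^2$. The factor $16\pi$ can also be checked by second order perturbation theory. With $v:=\int V(\cdot,y)\,\dd y$, pair creation contributes $-\sum_{p\ne0}|\widehat v(p/\sqrt N)|^2/(4|p|^2)$, which is asymptotic to $-\sqrt N\iint v(x)v(y)/(16\pi|x-y|)$.
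\end{rem}

\noindent\textbf{Proof strategy of Theorem \ref{Th:Main}.} As in \cite{B}, which builds on \cite{B0}, we write
\begin{align}
\label{Eq:Squares}
H_N=\sum_{p\neq0}|p|^2d_p^\dagger d_p+\frac16\int_{\Lambda^3}V_N(X)\,\xi(X)^\dagger\xi(X)\,\dd X+\cR,
\end{align}
where $d_p=a_p-A_p$ and $\xi(X)=a_{x_1}a_{x_2}a_{x_3}-B(X)$ are shifted annihilation operators. From \cite{B} we also take the role of two-, three- and four-particle correlations, and the idea of allowing one incoming particle to have a small non-zero momentum. For completing squares in the two-body problem, see \cite{BFS,NNRT,BBCO}. Three changes shorten the proof.

First, we choose only $B$, and write it down directly in terms of the scattering solutions in free space. The operator $A_p$ is then forced, and its coefficients arise from a division by the \emph{free} kinetic energy. No interacting resolvent on the torus appears. The error analysis reduces to one lattice sum and Wick's theorem.

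Second, our trial state is the exponential of an operator that only creates excitations. This is the coupled cluster ansatz \cite{CK}, which was used for two-body interactions in \cite{BCS}. Annihilation operators act on such a state explicitly, so it replaces both unitary transformations of \cite{B} and their Duhamel expansions.

Third, our bound on $\cR$ remains useful until a fixed fraction of the particles is excited. One localization in the number $\cN:=N-a_0^\dagger a_0$ of excited particles therefore suffices, as in \cite{BBCS0}, and no intermediate estimate at order $\sqrt N$ is needed. The remaining states are excluded by a first order bound, which we prove directly instead of quoting \cite{NRT1}. The same argument gives the following.

\begin{thm}
\label{Th:BEC}
The normalized ground state satisfies $\langle\Psi_N^{\mathrm{GS}},\cN\Psi_N^{\mathrm{GS}}\rangle\le C$ uniformly in $N$.
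\end{thm}

\noindent\textbf{Outline.} Subsection \ref{Sec:Few} collects the properties of the scattering solutions, and Section \ref{Sec:First} contains the first order bound. In Section \ref{Sec:Refined} we derive \Eq{Eq:Squares}, compute $\cR$ and prove the lower bound. The upper bound follows in Section \ref{Sec:Upper}. Section \ref{Sec:Coefficients} supplies the lattice sums and the sign of the coefficient, and Appendix \ref{Sec:IMS} the localization estimate.

\subsection{The three- and four-body Problem}
\label{Sec:Few}
Let $G:=(-\Delta)^{-1}$ on $\R^D$. This is a convolution with a positive kernel comparable to $|y|^{2-D}$, which equals $(8\pi|y|)^{-1}$ for $s=2$. In particular $\mu=\frac12\langle\Veff,G\Veff\rangle$. We write $\langle y\rangle:=(1+|y|^2)^{1/2}$ and $\Sigma:=\{\mathbb V\neq0\}$. The set $\Sigma$ lies within a bounded distance of four three-dimensional subspaces of $\R^9$.

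\begin{lem}
\label{Lem:Scattering}
The problems in \Eq{Eq:b} and \Eq{Eq:sigma} have unique optimizers $\omega$ and $\eta$. They are permutation symmetric and satisfy
\begin{gather*}
\omega=G(Vf),\qquad b=\int Vf,\qquad \eta=G(F-\mathbb V\eta),\qquad 24\,\sigma=\int\big(|\nabla\eta|^2+\mathbb V\eta^2\big),\\
0\le\omega\le\min\{1,GV\}\le C\langle y\rangle^{-4},\qquad 0\le\eta\le C\langle y\rangle^{-4}.
\end{gather*}
Moreover, $G\one_\Sigma$ is bounded.
\end{lem}
\begin{proof}
Let $0\le W\in L^\infty$ and $0\le h\in L^1\cap L^\infty$. By the Sobolev inequality and the Riesz representation theorem, $\int(|\nabla u|^2+Wu^2-2hu)$ has a unique minimizer in $\dot H^1$, and it solves $(-\Delta+W)u=h$. Testing this equation with $u_-$ and $(u-Gh)_+$ gives $0\le u\le Gh$. The choice $W=h=V$ yields the claims on $\omega$, where $\omega\le1$ follows by testing with $(\omega-1)_+$.

It follows that $F\le C\langle y\rangle^{-4}\one_\Sigma$. This function is integrable, so we may take $W=\mathbb V$ and $h=F$. A ball of radius $R$ meets $\Sigma$ in a volume of at most $C\min\{R^9,R^3\}$, hence $G\one_\Sigma\le C$. For $|y|\geq1$ we split the convolution $GF(y)$ at $|y'|=|y|/2$ and obtain $GF(y)\le C|y|^{-7}\|F\|_1+C|y|^{-4}G\one_\Sigma(y)$. This proves the decay of $\eta$. Symmetry follows from uniqueness.
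\end{proof}

The zero energy solution for four particles is $1-\sum_S\omega_S+\eta=f_{123}+g$, where
\begin{align*}
g:=\eta-\Omega
\end{align*}
describes the influence of the fourth particle on a colliding triple. Let $\mathrm{Sym}$ denote the average over permutations. Lemma \ref{Lem:Scattering} and the identity $g^2+2g\Omega=\eta^2-\Omega^2$ give
\begin{gather}
\label{Eq:g}
4\,\mathrm{Sym}(V_{123}\,g)=\Delta\eta,\qquad |V_{123}\,g|\le C\langle y\rangle^{-4}\one_\Sigma,\\
\label{Eq:sigma-gamma}
\frac16\int V_{123}\,(g^2+2g\Omega)+\frac1{24}\int|\nabla\eta|^2=\sigma-\gamma .
\end{gather}

From now on $L:=\sqrt N$, and $N$ is large. By the H\"older and Sobolev inequalities, the integral of $|u|^2$ over a ball of radius $C/L$ in $\Lambda$ is at most $CL^{-2}\|u\|_{H^1}^2$. Therefore
\begin{align}
\label{Eq:Sobolev}
V_N\le C(1-\Delta_{x_1}),\qquad \int_\Lambda V_N\,\dd x_3\le CL^{-3}(1-\Delta_{x_1}),\qquad \int_{\Lambda^3}V_N\le CL^{-4}.
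\end{align}
The last bound, applied to the constant trial state, shows that $E_N\le CN$.

\section{First Order Lower Bound}
\label{Sec:First}
In this Section we show that exciting a fixed fraction of the particles costs an energy of order $N$. We use the cell method of Lieb and Yngvason \cite{LY}, applied to three-body interactions in \cite{NRT2}. We keep a part of the kinetic gap in each cell and average over the position of the cells, in the spirit of \cite{BFS,F}; see also \cite{CLN}. Our cells contain a bounded number of particles on average, so a few-body estimate is enough.

\begin{lem}
\label{Lem:Cell}
Fix $n$, let $q_i$ project onto functions with mean zero in $x_i$, and set $V^\epsilon:=\epsilon^{-2}V(\cdot/\epsilon)$. On $L^2([0,1]^{3n})$ with Neumann boundary conditions we have, as $\epsilon\to0$,
\begin{align*}
\mathfrak h:=\sum_{i=1}^n(-\Delta_{x_i}-q_i)+\sum_{|T|=3}V^\epsilon_T\ \ge\ \epsilon^4\left(b\binom n3-o(1)\right).
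\end{align*}
\end{lem}
\begin{proof}
Let $\psi$ be a real normalized ground state with $\int\psi\ge0$. The constant function has energy $O(\epsilon^4)$ and $-\Delta_{x_i}\ge\pi^2q_i$, so $\|\psi-1\|_{H^1}\le C\epsilon^2$. Fix $\theta\in C_c^\infty((0,1)^9)$ with $0\le\theta\le1$. Put $\omega^\epsilon:=\omega(\cdot/\epsilon)$, $f^\epsilon:=1-\omega^\epsilon$ and $W:=\sum_T\theta_T\omega^\epsilon_T$. Since $\omega\in H^1(\R^6)$, we have $\|\omega^\epsilon_T\|\le C\epsilon^3$ and $\|W\|_{H^1}\le C\epsilon^2$. Integration by parts and the equation $-\Delta\omega^\epsilon=V^\epsilon f^\epsilon$ give, for $u\in H^1$,
\begin{align*}
\langle\nabla W,\nabla u\rangle=\sum_T\int\Big(\theta_TV_T^\epsilon f_T^\epsilon\,u+\omega_T^\epsilon\,(2\nabla\theta_T\cdot\nabla u+u\Delta\theta_T)\Big).
\end{align*}
With $u=2(\psi-1)+W$ this yields
\begin{align*}
\|\nabla\psi\|^2=\|\nabla(\psi+W)\|^2-\sum_T\int\theta_TV^\epsilon_Tf^\epsilon_T\,\big(2\psi-2+W\big)+O(\epsilon^5).
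\end{align*}
The first term is at least $\pi^2\sum_i\|q_i(\psi+W)\|^2\ge\sum_i\|q_i\psi\|^2-C\epsilon^6$. In the potential energy we use $\psi^2\ge2\theta_Tf^\epsilon_T\psi-(\theta_Tf_T^\epsilon)^2$. The terms linear in $\psi$ cancel, and
\begin{align*}
\langle\psi,\mathfrak h\psi\rangle\ge\sum_T\int V_T^\epsilon f_T^\epsilon\,\big(2\theta_T-\theta_TW-\theta_T^2f_T^\epsilon\big)-C\epsilon^5 .
\end{align*}
For $S\neq T$ we have $\int V_T^\epsilon\omega_S^\epsilon\le C\epsilon^7$, as one sees by integrating first over a particle in $S\setminus T$. We may thus replace $W$ by $\theta_T\omega_T^\epsilon$, and the bracket becomes $2\theta_T-\theta_T^2\ge\theta_T$. Finally, $\epsilon^{-4}\int\theta_TV_T^\epsilon f_T^\epsilon\to b\int\theta(x,x,x)\,\dd x$, and the last integral can be made arbitrarily close to one.
\end{proof}

\begin{thm}
\label{Th:First}
There is a constant $c>0$ such that $H_N\ge\frac b6N+c\,\cN-o(N)$.
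\end{thm}
\begin{proof}
Fix an integer $m\geq1$ and tile $\Lambda$ by cubes of side $\ell$, where $N\ell^3\to m$. Let $1-q^\tau$ project onto the functions that are constant on each cube of the tiling shifted by $\tau\in\Lambda$. Imposing Neumann conditions and dropping the interactions between different cubes, we get
\begin{align*}
H_N-\ell^{-2}\sum_{i=1}^Nq_i^\tau\ \ge\ \min\Big\{\sum_{\text{cubes }\alpha}e(n_\alpha):\sum_\alpha n_\alpha=N\Big\}.
\end{align*}
Here $e(n)$ is $\ell^{-2}$ times the lowest eigenvalue of $\mathfrak h$ for $\epsilon=(L\ell)^{-1}\to0$. By Lemma \ref{Lem:Cell}, $e(n)\ge bm^{-2}\binom n3-o(1)$ for each fixed $n$.

We have $6\binom n3\ge(n-2)_+^3\ge3m^2(n-2)-2m^3$ for all $n$, and $6\binom n3\ge3m^2n$ for $n=2m+2$. Since $V\ge0$, the function $e$ is superadditive. Splitting $n$ particles into groups of size $2m+2$ and one smaller group therefore gives, uniformly in $n$,
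\begin{align*}
e(n)\ge\frac b2\,n-b\Big(\frac m3+1\Big)-o(1)(n+1).
\end{align*}
Summing over the $(1+o(1))N/m$ cubes, we bound the minimum from below by $\frac b6N-\frac bmN-o(N)$.

The average of $q^\tau$ over $\tau$ commutes with translations. Its eigenvalue on $e^{ip\cdot x}$ is $1-\prod_{j=1}^3\big(\frac{\sin(\ell p^j/2)}{\ell p^j/2}\big)^2$, which for $p\neq0$ is at least $c\,\ell^2$ with a universal constant $c>0$. Hence $H_N\ge c\,\cN+\frac b6N-\frac bmN-o(N)$, and $m$ was arbitrary.
\end{proof}

\section{Refined Correlation Structure}
\label{Sec:Refined}
We now define the operators in \Eq{Eq:Squares} and compute $\cR$ up to order one. Let $\Lambda_+^*:=2\pi\mathbb Z^3\setminus\{0\}$, let $a_p$ annihilate the mode $e^{ip\cdot x}$, and put
\begin{align*}
a_x=a_0+c_x,\qquad c_x:=\sum_{p\neq0}e^{ip\cdot x}a_p,\qquad \zeta:=\frac{a_0}L,\qquad \cK:=\sum_p|p|^2a_p^\dagger a_p .
\end{align*}
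For symmetric $\phi\in L^2(\Lambda^s)$, which we identify with its Fourier coefficients $\widehat\phi$, let
\begin{align*}
c^\dagger(\phi):=\frac1{s!}\int\phi\;c_{x_1}^\dagger\cdots c_{x_s}^\dagger=\frac1{s!}\sum_{P\in(\Lambda_+^*)^s}\widehat\phi(P)\,a_{p_1}^\dagger\cdots a_{p_s}^\dagger,
\end{align*}
and let $c(\phi)$ be its adjoint. Wick's theorem states that
\begin{align}
\label{Eq:Wick}
\big\langle c^\dagger(\phi)\Psi,c^\dagger(\phi')\Psi'\big\rangle=\sum_{k=0}^{\min\{s,s'\}}\frac1{k!}\sum_{Q\in(\Lambda_+^*)^k}\big\langle c(\widehat{\phi'}(Q,\cdot))\Psi,\,c(\widehat\phi(Q,\cdot))\Psi'\big\rangle .
\end{align}
Together with the Cauchy-Schwarz inequality it gives the standard bound
\begin{align}
\label{Eq:Standard}
\|c^\dagger(\phi)\Psi\|\le C\|\phi\|\,\|(\cN+1)^{s/2}\Psi\| .
\end{align}
We fix a momentum cutoff $K\ge2\pi$ and write $\cN_\le:=\sum_{0<|p|\le K}a_p^\dagger a_p$. Constants $C$ do not depend on $K$, while $C_K$ and $O_K$ may.

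Let $\chi$ be the indicator function of the configurations of diameter at most $L/4$. We call a function $\varrho$ of $s$ points \emph{admissible}, with momentum $p$, if $\varrho=e^{ip\cdot x_1/L}\varrho_0$, where $\varrho_0=\chi\varrho_0$ is translation-invariant and
\begin{align*}
\sum_{z\in\mathbb Z^D}\ \sup_{z+[0,1]^D}|\varrho_0|\le C .
\end{align*}
We write $\varrho^L(X):=\varrho(LX)$. For functions supported where $\chi=1$, this defines a function on $\Lambda^s$; for example $V_N=L^2V^L$. The \emph{kernel} associated with an admissible $\varrho$ is
\begin{align*}
r:=\lambda_sL^D\varrho^L,\qquad(\lambda_2,\lambda_3,\lambda_4):=(1,L^{-1},L^{-3}).
\end{align*}

Guided by the four-body solution $f_{123}+g$, we define for $X=(x_1,x_2,x_3)$ in the support of $V_N$
\begin{align}
\label{Eq:B}
B(X):=f^L(X)\Big(a_0^3+\sum_{0<|p|\le K}U_p^L(X)\,a_pa_0^2\Big)+c^\dagger\big((\chi g)^L(X,\cdot)\big)\,a_0^4,
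\end{align}
where $U_p:=\sum_{j=1}^3e^{ip\cdot x_j/L}$. With $\xi:=a_{x_1}a_{x_2}a_{x_3}-B$, the interaction equals
\begin{align}
\label{Eq:Interaction}
\frac16\int V_N\,\xi^\dagger\xi+\cL+\cL^\dagger-\frac16\int V_NB^\dagger B,\qquad \cL:=\frac16\int V_N\,a_{x_1}^\dagger a_{x_2}^\dagger a_{x_3}^\dagger B .
\end{align}
In $\cL$ we insert $a_x^\dagger=a_0^\dagger+c_x^\dagger$, integrate over the positions that carry an $a_0^\dagger$, and sort by the number $s$ of factors $c^\dagger$. By momentum conservation, the terms with $s\le1$ add up to
\begin{align}
\label{Eq:L0}
\cL_0=\frac b6N\,\zeta^{\dagger3}\zeta^3+\frac16\sum_{0<|p|\le K}\Big(\int Vf|U_p|^2\Big)a_p^\dagger a_p\,\zeta^{\dagger2}\zeta^2 .
\end{align}
The other terms have the form $c^\dagger(r)Z$ with a symmetric kernel $r$. They are listed in the following table, where row 3 uses \Eq{Eq:g}, and rows 6 and 7 occur once for each $0<|p|\le K$.
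\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
row & $s$ & $\varrho$ & $Z$\\ \hline
1 & 2 & $\Veff$ & $\zeta^\dagger\zeta^3$\\
2 & 3 & $Vf$ & $\zeta^3$\\
3 & 4 & $\chi\Delta\eta$ & $\zeta^4$\\ \hline
4 & 2 & $\mathrm{Sym}\int\chi V_{123}\,g\,\dd x_2\,\dd x_3$ & $L^{-1}\zeta^{\dagger2}\zeta^4$\\
5 & 3 & $3\,\mathrm{Sym}\int\chi V_{123}\,g\,\dd x_3$ & $L^{-1}\zeta^\dagger\zeta^4$\\
6 & 2 & $\int VfU_p\,\dd x_3$ & $L^{-1}a_p\,\zeta^\dagger\zeta^2$\\
7 & 3 & $VfU_p$ & $L^{-1}a_p\,\zeta^2$
\end{tabular}
\end{center}
All these $\varrho$ are admissible. Indeed, $\langle y\rangle^{-4}$ is summable over the unit cubes meeting $\Sigma$, and integrating out a particle preserves admissibility. On the $N$-particle space each $Z$ has norm at most one and lowers $\cN$ and $\cK$ by fixed non-negative amounts. In rows 4 to 7 we have in addition $Z^\dagger Z\le(\cN+1)/N$.

It remains to complete the square in the kinetic energy. Let $\mathcal P$ be the set of $P\in(\Lambda_+^*)^s$ with $\max_i|p_i|>K$. For each kernel we define
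\begin{align*}
\widehat\kappa(P):=-\one_{\mathcal P}(P)\frac{\widehat r(P)}{|P|^2},\qquad \widehat{r_\le}(P):=\one\Big(\max_i|p_i|\le K\Big)\,\widehat r(P).
\end{align*}
With the sum running over the table, we set
\begin{align*}
A_p:=\sum c^\dagger(\widehat\kappa(p,\cdot))Z,\qquad d_p:=a_p-A_p\qquad(p\neq0).
\end{align*}

\begin{lem}
\label{Lem:Identity}
\Eq{Eq:Squares} holds in the sense of quadratic forms, with
\begin{align*}
\cR=\Big(\cL_0+\sum c^\dagger(r_\le)Z+\hc\Big)-\frac16\int V_NB^\dagger B-\sum_p|p|^2A_p^\dagger A_p .
\end{align*}
\end{lem}
\begin{proof}
Since $\kappa$ is symmetric, we may replace $|p_1|^2$ by $|P|^2/s$ in $\sum_p|p|^2a_p^\dagger A_p$. This sum therefore equals $-\sum c^\dagger(r-r_\le)Z$. Now expand $\sum_p|p|^2d_p^\dagger d_p$ and add \Eq{Eq:Interaction}.
\end{proof}

The next Lemma, proved in Section \ref{Sec:Coefficients}, contains all we need to know about the kernels. A \emph{slice} is a set of momenta $P$ on which $\sum_{i\in J}p_i$ has a prescribed value, for some $\emptyset\neq J\subsetneq\{1,\dots,s\}$. We put $\nu_s:=\lambda_s^2L^{D-2}$, that is, $(\nu_2,\nu_3,\nu_4)=(L,L^2,L)$.

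\begin{lem}
\label{Lem:Kernels}
For admissible functions $\varrho,\varrho'$ of $s$ points the following holds.
\begin{enumerate}
\item[(a)] $|\widehat r|\le C\lambda_s$, $\|\kappa\|\le C$ and $\|\nabla\kappa\|^2\le C\nu_s$.
\item[(b)] On every slice, $\sum|P|^2|\widehat\kappa(P)|^2\le Ch_s$, where $(h_2,h_3,h_4):=(K^{-2},L^{-1},L^{-2})$. For $s=4$ also $\sum|\widehat\kappa(P)|^2\le CL^{-4}$ on every slice.
\item[(c)] If the momenta are zero, then $\langle\nabla\kappa,\nabla\kappa'\rangle=\nu_s\langle\varrho,G\varrho'\rangle+O_K(1)$. Moreover, there is a function $\widetilde\kappa$ with $\|\widetilde\kappa\|_{H^1(\Lambda^s)}\le C_K$ such that
\begin{align*}
\kappa=\widetilde\kappa-\lambda_sL^{D-2}(G\varrho)^L+O(\lambda_s)\qquad\text{for }|y|_\infty\le2/3 .
\end{align*}
\item[(d)] In row 7, $\|\nabla\kappa\|^2=9L^2\int Vf\omega+O_K(L)$.
\end{enumerate}
\end{lem}

\subsection{Analysis of the Error Terms}
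We measure errors by $\cN$ and by the operator
\begin{align*}
\cY:=1+\frac{\cN^2(N+\cK)}{N^2}.
\end{align*}
A quantity depending on $\Psi$ is \emph{negligible} if, for every $\epsilon>0$, its modulus is at most $\langle\Psi,(\epsilon\cN+C_{\epsilon,K}\cY)\Psi\rangle$ uniformly in $N$. We write $\approx$ for equality of quadratic forms up to negligible terms. By Young's inequality, the following are negligible:
\begin{align*}
(\cN+1)^{1/2},\quad\frac{\cN+1}{\sqrt L},\quad\frac{(\cN+1)^{3/2}}L,\quad\frac{\cN^2}{L^2},\quad\frac{\cN^{3/2}\cK^{1/2}}{L^2},\quad\frac{\cN^2\cK}{L^4}.
\end{align*}
The symbol $O(K^{-2}\cN)$ denotes a form bounded in modulus by $CK^{-2}\cN$.

\begin{lem}
\label{Lem:Wick}
Let $0\le m(p)\le|p|$. Then
\begin{align*}
\sum_pm(p)^2A_p^\dagger A_p\approx\sum\frac1{(s-1)!}\Big(\sum_Pm(p_1)^2\,\overline{\widehat\kappa(P)}\,\widehat{\kappa'}(P)\Big)Z^\dagger Z'+O(K^{-2}\cN),
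\end{align*}
where the first sum on the right runs over ordered pairs of terms with $s=s'$.
\end{lem}
\begin{proof}
For a kernel from the table and $1\le j\le s-1$, let
\begin{align*}
R_j(\Psi)^2:=\sum_{Q\in(\Lambda_+^*)^{s-j}}|q_1|^2\,\big\|c(\widehat\kappa(Q,\cdot))\Psi\big\|^2 .
\end{align*}
The total momentum of the $j$ annihilated particles is determined by $Q$. We apply the Cauchy-Schwarz inequality for each value of this momentum, and Lemma \ref{Lem:Kernels}(b) gives
\begin{align}
\label{Eq:Rj}
R_j(\Psi)^2\le Ch_s\langle\Psi,\cN^j\Psi\rangle .
\end{align}
For $s\geq3$ and $j\le s-2$ this is negligible. For $j=s-1$ we keep the weight $|q_1|^2$ and use $|q_1|\le C_K(|p_2|+\dots+|p_s|)$. The sum $|q_1|^2\sum|\widehat\kappa(q_1,\cdot)|^2$ is at most $CL^{-2}|q_1|$ for $s=3$, by Lemma \ref{Lem:Kernels}(a), and at most $CL^{-4}|q_1|^2$ for $s=4$, by (b). Since $\sum_p|p|a_p^\dagger a_p\le(\cN\cK)^{1/2}$, we obtain
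\begin{align*}
R_2(\Psi)^2&\le C_KL^{-2}\langle\Psi,\cN^{3/2}\cK^{1/2}\Psi\rangle&&(s=3),\\
R_3(\Psi)^2&\le C_KL^{-4}\langle\Psi,\cN^2\cK\Psi\rangle&&(s=4).
\end{align*}
Thus, for any $Z'$ from the table, $R_j(Z'\Psi)^2$ is negligible if $s\ge3$. For $s=2$ it is at most $CK^{-2}\langle\Psi,\cN\Psi\rangle$, and it is negligible if $Z'$ belongs to rows 4 to 7.

Now apply \Eq{Eq:Wick} to a pair of terms in $\sum_pm(p)^2\|A_p\Psi\|^2$. The summand with $k$ contractions leaves $j=s-1-k$ and $j'=s'-1-k$ uncontracted variables. There are three cases.

If $j=j'=0$, we get the term in the statement.

If $j,j'\geq1$, the summand is bounded by $R_j(Z'\Psi)R'_{j'}(Z\Psi)$, where $R'$ refers to $\kappa'$. This product is negligible unless both terms come from row 1, and then it is $O(K^{-2}\cN)$.

If $j'=0<j$, so that $j=s-s'$, the summand is $\langle Z\Psi,c(\phi)Z'\Psi\rangle$ with a function $\phi$ of $j$ variables. By the Cauchy-Schwarz inequality, $\|\phi\|^2\le Ch_s\nu_{s'}$. This is $O(1)$ for $(s,s')=(3,2)$ and $(4,3)$, and $O(L^{-1})$ for $(4,2)$. All the operators involved shift $\cN$ by fixed amounts. Hence \Eq{Eq:Standard} bounds the summand by the expectation of $C(\cN+1)^{1/2}$ or of $CL^{-1/2}(\cN+1)$, both of which are negligible. The case $j=0<j'$ is the adjoint one.
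\end{proof}

\begin{thm}
\label{Th:Remainder}
We have
\begin{align*}
\cR\approx E_N^{(2)}-\frac b2\,\cN+\frac{3b}2\,\cN_\le+\frac b2\sum_{0<|p|\le K}\big(a_p^\dagger a_{-p}^\dagger\zeta^\dagger\zeta^3+\hc\big)+O(K^{-2}\cN).
\end{align*}
\end{thm}
\begin{proof}
We evaluate the terms in Lemma \ref{Lem:Identity}. A monomial with equally many factors $\zeta$ and $\zeta^\dagger$ equals $1+O((\cN+1)/N)$, and $|U_p|^2=9+O_K(L^{-1})$ on the support of $V$. We abbreviate
\begin{align*}
\mathcal Z:=\frac16\big(N\zeta^{\dagger3}\zeta^3+9\,\cN_\le\big)\approx\frac N6-\frac12\,\cN+\frac32\,\cN_\le .
\end{align*}

\emph{The linear terms.} By \Eq{Eq:L0}, $\cL_0+\cL_0^\dagger\approx2b\mathcal Z$. In row 1 we have $\widehat r(p,-p)=b+O_K(L^{-1})$ for $|p|\le K$, which gives the pair term in the statement. In all other rows, $c^\dagger(r_\le)Z$ is bounded by $C_KL^{-1}(\cN+1)^{3/2}$, because $\|r_\le\|\le C_K\lambda_s$.

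\emph{The square of $B$.} The terms in \Eq{Eq:B} containing $f^L$ contribute $\mathcal Z\int Vf^2$ to $\frac16\int V_NB^\dagger B$, up to a negligible error. By momentum conservation, the last term of \Eq{Eq:B} has no cross term with $f^La_0^3$. Its cross terms with the low momentum part are of the form $O_K(L^{-1})\,a_p^\dagger a_{-p}^\dagger\zeta^{\dagger2}\zeta^4+\hc$, hence negligible. For its square, write $g_X:=(\chi g)^L(X,\cdot)$ and $t(k):=\int V_N|\widehat{g_X}(k)|^2\,\dd X\le CL^{-10}$. Then
\begin{align*}
\int V_N\,c(g_X)c^\dagger(g_X)\,\dd X=L^{-7}\int\chi V_{123}\,g^2-t(0)+\sum_{k\neq0}t(k)\,a_k^\dagger a_k ,
\end{align*}
and this is multiplied by $L^8\zeta^{\dagger4}\zeta^4$. By \Eq{Eq:g}, dropping $\chi$ changes $\int\chi V_{123}\,g^2$ by $O(L^{-1})$. Altogether,
\begin{align}
\label{Eq:BB}
\frac16\int V_NB^\dagger B\approx\mathcal Z\int Vf^2+\frac L6\int V_{123}\,g^2 .
\end{align}

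\emph{The square of $A$.} By Lemma \ref{Lem:Wick} with $m(p)=|p|$, we have to add up the terms $\frac1{s!}\langle\nabla\kappa,\nabla\kappa'\rangle Z^\dagger Z'$. Kernels with different momenta are orthogonal. The pairs of rows $(1,4)$, $(4,1)$, $(4,4)$, $(5,5)$ and $(6,6)$ are $O_K(1+\cN/L)$ by Lemma \ref{Lem:Kernels}(a). The remaining pairs are evaluated by (c) and (d):
\begin{align*}
(2,2),\,(7,7):&\quad\mathcal Z\int Vf\omega, & (1,1):&\quad\frac L2\langle\Veff,G\Veff\rangle=\mu L,\\
(2,5),\,(5,2):&\quad\frac L3\int\chi V_{123}\,g\,\Omega, & (3,3):&\quad\frac L{24}\langle\chi\Delta\eta,G(\chi\Delta\eta)\rangle .
\end{align*}
Here we used $G(Vf)=\omega$ and the symmetry of $V_{123}\,g$ in $x_1,x_2,x_3$. The functions $\Omega$ and $G|\Delta\eta|$ are bounded, and $\|(1-\chi)V_{123}\,g\|_1\le C/L$. Dropping $\chi$ therefore costs $O(1)$, and
\begin{align}
\label{Eq:AA}
\sum_p|p|^2A_p^\dagger A_p\approx\mathcal Z\int Vf\omega+L\Big(\mu+\frac13\int V_{123}\,g\,\Omega+\frac1{24}\int|\nabla\eta|^2\Big)+O(K^{-2}\cN).
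\end{align}
By $f+\omega=1$ and \Eq{Eq:sigma-gamma}, the main terms of \Eq{Eq:BB} and \Eq{Eq:AA} add up to $b\mathcal Z+(\mu+\sigma-\gamma)L$. Subtracting this from the linear terms proves the claim.
\end{proof}

\subsection{Proof of the lower Bound in Theorem \ref{Th:Main}}
The negative terms of order $\cN$ in Theorem \ref{Th:Remainder} are compensated by the kinetic square.

\begin{cor}
\label{Cor:Gap}
There is a constant $C$ such that $H_N\ge E_N^{(2)}+\cN-C\cY$.
\end{cor}
\begin{proof}
All inequalities in this proof hold up to negligible terms. Let $\cN_>:=\cN-\cN_\le$. The pair term in Theorem \ref{Th:Remainder} has expectation at least $-b\sum_{0<|p|\le K}\|a_p\Psi\|\,\|a_{-p}^\dagger\Psi\|$, so it is bounded from below by $-b\,\cN_\le$. Hence
\begin{align*}
\cR\ge E_N^{(2)}-\frac b2\,\cN_>-CK^{-2}\cN .
\end{align*}
Next we apply Lemma \ref{Lem:Wick} with $m(p)=\min\{|p|,K\}$. The fully contracted terms are now $O_K(1)$, since $\|\kappa\|\le C$. Therefore
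\begin{align*}
\sum_p|p|^2d_p^\dagger d_p\ge\sum_pm(p)^2\Big(\frac12a_p^\dagger a_p-A_p^\dagger A_p\Big)\ge2\pi^2\cN_\le+\frac{K^2}2\,\cN_>-CK^{-2}\cN .
\end{align*}
We insert both bounds into \Eq{Eq:Squares}, drop the square of $\xi$, and fix $K$ large.
\end{proof}

Let $\Psi:=\Psi_N^{\mathrm{GS}}$. Choose smooth real functions with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ on $[0,\frac12]$ and $\theta_1=0$ on $[1,\infty)$. For a small $\delta>0$ put $\Psi_i:=\theta_i(\cN/(\delta N))\Psi$. By Lemma \ref{Lem:IMS} in the Appendix,
\begin{align*}
\langle\Psi_1,H_N\Psi_1\rangle+\langle\Psi_2,H_N\Psi_2\rangle\le E_N+C\delta^{-2}N^{-1/2}.
\end{align*}
The Lipschitz constant of $t\mapsto t\,\theta_1(t/(\delta N))$ is bounded uniformly in $\delta$ and $N$. The same Lemma, together with $\cK\le H_N$ and $E_N\le CN$, thus gives
\begin{align*}
\langle\Psi_1,\cY\Psi_1\rangle\le1+N^{-2}\big\langle\cN\Psi_1,(N+H_N)\cN\Psi_1\big\rangle\le C+C\delta\,\langle\Psi_1,\cN\Psi_1\rangle .
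\end{align*}
We fix $\delta$ so small that Corollary \ref{Cor:Gap} implies
\begin{align*}
\langle\Psi_1,H_N\Psi_1\rangle\ge\big\langle\Psi_1,(E_N^{(2)}+\tfrac12\cN)\Psi_1\big\rangle-C .
\end{align*}
The vector $\Psi_2$ is supported on $\cN\ge\delta N/2$. For large $N$, Theorem \ref{Th:First} therefore yields $\langle\Psi_2,H_N\Psi_2\rangle\ge\langle\Psi_2,(E_N^{(2)}+\frac c2\cN)\Psi_2\rangle$. Adding the two bounds, we find a constant $c'>0$ with
\begin{align}
\label{Eq:Lower}
E_N\ge E_N^{(2)}+c'\langle\Psi_N^{\mathrm{GS}},\cN\Psi_N^{\mathrm{GS}}\rangle-C .
\end{align}

\section{Second Order Upper Bound}
\label{Sec:Upper}
In view of Theorem \ref{Th:Remainder}, it is enough to find a state with few excitations on which both squares in \Eq{Eq:Squares} are $O(1)$. Let $\kappa_2,\kappa_3,\kappa_4$ be the functions $\kappa$ of rows 1, 2 and 3. We define
\begin{align*}
\cG:=\sum_{s=2}^4c^\dagger(\kappa_s)\zeta^s,\qquad M:=N^{1/4},\qquad \Phi:=\frac{\one(\cN\le M)\,e^{\cG}1}{\|\one(\cN\le M)\,e^{\cG}1\|},
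\end{align*}
where $1$ is the constant function on $\Lambda^N$. The exponential series is finite, since $\cG$ raises $\cN$. For $p\neq0$ the operator $\cG_p:=[a_p,\cG]=\sum_sc^\dagger(\widehat\kappa_s(p,\cdot))\zeta^s$ commutes with $\cG$ and does not lower $\cN$. Consequently
\begin{align}
\label{Eq:aPhi}
a_p\Phi=\one(\cN\le M-1)\,\cG_p\Phi .
\end{align}

\begin{lem}
\label{Lem:Moments}
If $K$ is large enough, then $\langle\Phi,\cN^n\Phi\rangle\le C_n$ for all $n$, uniformly in $N$.
\end{lem}
\begin{proof}
Let $\Psi$ be supported on $\cN\le M$. By \Eq{Eq:Wick}, \Eq{Eq:Rj} and $\|\kappa_s\|\le C$,
\begin{align*}
\sum_p\big\|c^\dagger(\widehat\kappa_s(p,\cdot))\Psi\big\|^2\le C\big\langle\Psi,(1+h_s\cN^{s-1})\Psi\big\rangle\le C\big\langle\Psi,\big(1+(K^{-2}+L^{-1/2})\cN\big)\Psi\big\rangle .
\end{align*}
We use this with $\Psi=\zeta^s(\cN+s)^{n/2}\Phi$. By \Eq{Eq:aPhi},
\begin{align*}
\langle\Phi,\cN^{n+1}\Phi\rangle=\sum_p\big\|(\cN+1)^{n/2}a_p\Phi\big\|^2\le C\big\langle\Phi,\big(1+(K^{-2}+L^{-1/2})\cN\big)(\cN+4)^n\Phi\big\rangle ,
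\end{align*}
with $C$ independent of $n$ and $K$. For large $K$ and $N$ the highest power can be absorbed on the left, and the claim follows by induction on $n$.
\end{proof}

We fix such a $K$, and from now on constants may depend on it. Lemma \ref{Lem:Moments} makes the cutoff harmless, since it implies
\begin{align}
\label{Eq:Tail}
\big\|(\cN+1)^5\,\one(\cN>M-12)\Phi\big\|\le CL^{-1}.
\end{align}

\begin{lem}
\label{Lem:Squares}
We have $\sum_p|p|^2\|d_p\Phi\|^2\le C$ and $\int V_N\|\xi(X)\Phi\|^2\,\dd X\le C$.
\end{lem}
\begin{proof}
By \Eq{Eq:aPhi}, $d_p\Phi=(\cG_p-A_p)\Phi-\one(\cN>M-1)\cG_p\Phi$. The difference $A_p-\cG_p$ consists of rows 4 to 7 and the term $c^\dagger(\widehat\kappa_2(p,\cdot))(\zeta^\dagger\zeta-1)\zeta^2$. Each of these has the form $c^\dagger(\widehat\kappa(p,\cdot))Z$, with $\|\nabla\kappa\|\le CL$ and $\|(\cN+1)^{3/2}Z\Phi\|\le CL^{-1}$. The first claim now follows from \Eq{Eq:Standard}, where the cutoff term is handled by \Eq{Eq:Tail}.

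For the second claim, let $\cG_J:=\sum_{s\ge|J|}c^\dagger(\kappa_s(x_J,\cdot))\zeta^s$ for $\emptyset\neq J\subseteq\{1,2,3\}$. This is the iterated commutator of the operators $c_{x_j}$, $j\in J$, with $\cG$. Since $a_0$ commutes with $\cG$, the argument for \Eq{Eq:aPhi} gives
\begin{align*}
a_{x_1}a_{x_2}a_{x_3}\Phi=\sum_{I\subseteq\{1,2,3\}}\one(\cN\le M-|I|)\,a_0^{3-|I|}\sum_{\pi}\prod_{J\in\pi}\cG_J\,\Phi,
\end{align*}
where $\pi$ runs over the partitions of $I$. We expand each $\cG_J$. By \Eq{Eq:Standard}, a resulting term maps a vector $\Psi$ to one of norm at most $Cw(X)\|(\cN+1)^5\Psi\|$, where
\begin{align*}
w(X):=L^{3-|I|}\prod_{J\in\pi}\|\kappa_{s_J}(x_J,\cdot)\| .
\end{align*}
Translation invariance gives $\|\kappa_s(x,\cdot)\|=\|\kappa_s\|\le C$, and \Eq{Eq:Sobolev} gives
\begin{align*}
\int V_N\|\kappa_s(x_1,x_2,\cdot)\|^2\le CL^{-3}\nu_s,\qquad\int V_N\|\kappa_s(X,\cdot)\|^2\le C\nu_s .
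\end{align*}
Hence $\int V_Nw^2\le CL^2$ for every term, and by \Eq{Eq:Tail} we may drop the cutoffs. Moreover, $\int V_Nw^2\le C$ if $\pi$ contains a singleton, and also for the terms of $a_0\cG_{\{i,j\}}$ with $s=2$ or $s=4$. The low momentum part of $B\Phi$ contributes $O(1)$ as well, by Lemma \ref{Lem:Moments}. What remains of $\xi(X)\Phi$ is
\begin{align*}
\big(\kappa_3+L^3\omega^L\big)(X)\,\zeta^3\Phi+c^\dagger\Big(L\sum_{i<j}\kappa_3(x_i,x_j,\cdot)+\kappa_4(X,\cdot)-L^4(\chi g)^L(X,\cdot)\Big)\zeta^4\Phi .
\end{align*}
On the support of $V_N$ we can represent the four points so that all their differences have $|\cdot|_\infty\le2/3$, and Lemma \ref{Lem:Kernels}(c) applies. By \Eq{Eq:Sobolev}, the functions $\widetilde\kappa_3$ and $\widetilde\kappa_4$ contribute $O(1)$. By \Eq{Eq:g} and $G\one_\Sigma\le C$, we have $G(\chi\Delta\eta)=-\eta+O(L^{-4})$, so that
\begin{align*}
\kappa_3-\widetilde\kappa_3=-L^3\omega^L+O(L^{-1}),\qquad\kappa_4-\widetilde\kappa_4=L^4\eta^L+O(1).
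\end{align*}
Also $\chi g=\eta-\Omega+O(L^{-4})$ on the support of $V_{123}$. The main terms thus cancel in both brackets, and the remainders are bounded functions. Since $\int V_N\le C$, this completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Th:Main} and of Theorem \ref{Th:BEC}]
By Theorem \ref{Th:Remainder}, $\cR\le E_N^{(2)}+C(\cN+\cY)$. On $\cN\le M$ we have $\cY\le2+\cK/N$, and $\cK\le H_N$. \Eq{Eq:Squares} and Lemmas \ref{Lem:Moments} and \ref{Lem:Squares} therefore give
\begin{align*}
\langle\Phi,H_N\Phi\rangle\le E_N^{(2)}+C+CN^{-1}\langle\Phi,H_N\Phi\rangle .
\end{align*}
As $E_N^{(2)}=O(N)$, it follows that $E_N\le E_N^{(2)}+C$. Together with \Eq{Eq:Lower}, this proves the expansion in Theorem \ref{Th:Main} as well as Theorem \ref{Th:BEC}.
\end{proof}

\section{Analysis of the Scattering Coefficients}
\label{Sec:Coefficients}
It remains to prove the estimates on the kernels and to determine the sign of the coefficient at weak coupling.

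\begin{proof}[Proof of Lemma \ref{Lem:Kernels}]
The coefficient $\widehat r(P)$ vanishes unless $\sum_ip_i=p$. In that case, with $y_i=x_1-x_i$,
\begin{align*}
\widehat r(P)=\lambda_s\int\varrho_0(y)\,e^{i(p_2\cdot y_2+\dots+p_s\cdot y_s)/L}\,\dd y ,
\end{align*}
so $|\widehat r|\le C\lambda_s$. Let $\mathcal S$ be either the set of all $P$ with total momentum $p$, or its intersection with a slice. Let $n$ be its dimension, which is $D$ or $D-3$. We claim that
\begin{align}
\label{Eq:Lattice}
\sum_{P\in\mathcal S\setminus\{0\}}\frac{|\widehat r(P)|^2}{|P|^\alpha}\le C\lambda_s^2L^{n-\alpha}\qquad(0\le\alpha<n).
\end{align}
Consider first $\alpha=0$. By the triangle inequality in $\ell^2(\mathcal S)$ and admissibility, we may assume that $\varrho_0$ is bounded by one and supported in a unit cube. In the case of a slice, a unimodular change of variables makes the prescribed sum one of the momentum variables, and we integrate out the conjugate position. In both cases $\widehat r/\lambda_s$ is then the Fourier transform, evaluated on $2\pi\mathbb Z^n/L$, of a bounded function whose support has bounded diameter. Parseval's identity on a torus of side $L$ gives the claim. For $\alpha>0$ we use this bound where $|P|>L$. Where $|P|\le L$, we use $|\widehat r|\le C\lambda_s$ and the fact that $\mathcal S$ has at most $CR^n$ points with $|P|\le R$, for $R\geq1$.

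Parts (a) and (b) are \Eq{Eq:Lattice} with $\alpha=2$ and $\alpha=4$. The only exceptions occur for $s=2$, where $\sum|P|^{-4}$ converges and a slice is a single point with $|P|>K$. In both of these, the bound $|\widehat r|\le C$ suffices.

For (c), let $G_\Lambda$ be the inverse of $-\Delta$ on the torus, extended by zero on the constants, and put $\widetilde\kappa:=\kappa+G_\Lambda r$. The Fourier modes of $\widetilde\kappa$ are non-zero and lie outside $\mathcal P$. They thus belong to one of the slices $\{p_i=0\}$ or to the ball $|P|\le2K$. By \Eq{Eq:Lattice} and $|\widehat r|\le C$, we get $\|\widetilde\kappa\|_{H^1}\le C_K$, and consequently
\begin{align*}
\langle\nabla\kappa,\nabla\kappa'\rangle=\langle r,G_\Lambda r'\rangle+O_K(1).
\end{align*}
In relative coordinates, the difference of the convolution kernels of $G_\Lambda$ and $G$ has constant Laplacian in $|y|_\infty<1$. It is therefore bounded on $|y|_\infty\le11/12$. The function $r$ is supported in $|y|_\infty\le1/4$ and satisfies $\|r\|_1\le C\lambda_s$. Hence
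\begin{align*}
G_\Lambda r=\lambda_sL^{D-2}(G\varrho)^L+O(\lambda_s)\qquad\text{for }|y|_\infty\le2/3 ,
\end{align*}
which proves both statements in (c).

For (d), let $r_3$ be the kernel of row 2. On the support of $V$ we have $U_p=3e^{ip\cdot x_1/L}+O_K(L^{-1})$. By (a), replacing the kernel of row 7 by $3e^{ip\cdot x_1}r_3$ changes $\|\nabla\kappa\|^2$ by $O_K(L)$. With $P':=P+(p,0,0)$, it remains to evaluate
\begin{align*}
9\sum_{P:\,P'\in\mathcal P}\frac{|\widehat r_3(P)|^2}{|P'|^2}.
\end{align*}
Here $\big||P'|^{-2}-|P|^{-2}\big|\le C_K|P|^{-3}$. By \Eq{Eq:Lattice} with $\alpha=3$, replacing $|P'|$ by $|P|$ costs $O_K(L)$. The omitted momenta again lie in three slices and a ball, and contribute $O_K(1)$. The sum is therefore $9\langle r_3,G_\Lambda r_3\rangle+O_K(L)=9L^2\int Vf\omega+O_K(L)$.
\end{proof}

\begin{proof}[Proof of the sign in Theorem \ref{Th:Main}]
By Lemma \ref{Lem:Scattering}, the minimizer for the potential $\lambda V$ satisfies $0\le\omega_\lambda\le\lambda GV\le C\lambda\langle y\rangle^{-4}$. Hence $\gamma(\lambda V)\le C\lambda^3$. For small $\lambda$ we also have $1-\omega_\lambda\ge\frac12$, so that $\mu(\lambda V)\ge c\lambda^2$ with $c>0$ if $\int V>0$. Since $\sigma(\lambda V)\ge0$, the claim follows.
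\end{proof}

\appendix
\section{IMS Localisation}
\label{Sec:IMS}
Localization in the number of excited particles goes back to \cite{LS}, and we use it in the IMS form of \cite{LNSS}. Since we cut off only at $\cN\sim N$, the following crude estimate is sufficient.

\begin{lem}
\label{Lem:IMS}
Let $\Psi$ be the normalized ground state of $H_N$, and let $h$ be a real Lipschitz function. Then
\begin{align*}
\big\langle h(\cN)\Psi,(H_N-E_N)h(\cN)\Psi\big\rangle\le C\,\mathrm{Lip}(h)^2N^{3/2}.
\end{align*}
\end{lem}
\begin{proof}
The operator $\cK$ commutes with $h=h(\cN)$. By the eigenvalue equation and the symmetry of $\Psi$, the left side equals $-\frac12\binom N3\langle\Psi,[h,[h,V_N]]\Psi\rangle$, where $V_N$ acts on the first three particles. Let $\pi_n$ project onto the states in which exactly $n$ of these three are excited. Let $\cN'$ count the excitations among the other particles; it commutes with $V_N$ and with each $\pi_n$. Then
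\begin{align*}
\big|\langle\Psi,[h,[h,V_N]]\Psi\rangle\big|&=\Big|\sum_{n,n'=0}^3\big\langle\pi_n\Psi,\big(h(\cN'+n)-h(\cN'+n')\big)^2V_N\pi_{n'}\Psi\big\rangle\Big|\\
&\le C\,\mathrm{Lip}(h)^2\sum_{n=0}^3\|V_N^{1/2}\pi_n\Psi\|^2 .
\end{align*}
Each $\pi_n$ is a linear combination of the projections $\Pi_J$, $J\subseteq\{1,2,3\}$, that average over the variables $x_j$ with $j\in J$. For $J=\emptyset$ we have $\|V_N^{1/2}\Psi\|^2\le E_N/\binom N3\le CN^{-2}$. Otherwise we may assume $3\in J$, so that $\Pi_J\Psi$ does not depend on $x_3$. By \Eq{Eq:Sobolev},
\begin{align*}
\|V_N^{1/2}\Pi_J\Psi\|^2\le CL^{-3}\big(1+\|\nabla_{x_1}\Psi\|^2\big)\le CN^{-3/2},
\end{align*}
because $\|\nabla_{x_1}\Psi\|^2\le E_N/N$. Multiplying by $\binom N3$ gives the claim.
\end{proof}

\end{document}
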